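# Eigen selection in open quantum systems: a constant eigenvalue ratio yields a metastable memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a quantum Markov semigroup in detailed balance whose decay rates satisfy $\lambda_k\le\delta\lambda_{k+1}$. We prove that, after an isometric enlargement of the Hilbert space, the span of its $k$ slowest modes lies within $C\sqrt\delta$ of an exact direct sum of noiseless subsystems, of dimensions $d_j$ with $\sum_j d_j^2=k$. The constant $C$ does not depend on the dimension, on $k$, or on the stationary state. This establishes, under detailed balance, the structure of metastability conjectured by Macieszczak, Guţă, Lesanovsky and Garrahan. The rate is optimal and the enlargement is necessary. The example showing this also gives a negative answer to a question of Kitaev on almost idempotent channels.

**KEY WORDS**: metastability, eigen selection, eigenvalue ratio, quantum Markov semigroups, noiseless subsystems, almost idempotent channels.

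## 1 Introduction

Many open quantum systems relax in two stages. They first settle into one of a family of long-lived states, and only much later reach equilibrium. This behavior, called metastability, makes passive quantum memories possible and makes Gibbs samplers slow. Its usual signature is a group of $k$ small decay rates separated from the rest of the spectrum. The basic question is what these $k$ slow modes store.

For classical reversible dynamics, they store a label. Davies (1982) constructed $k$ almost invariant sets, with an error depending on $k$, and Bovier et al. (2002) obtained precise asymptotics. On graphs, the question leads to higher-order Cheeger inequalities (Kwok et al., 2013; Lee et al., 2014), whose sharp form is due to Li (2026). These results concern commuting observables.

Quantum slow modes need not commute. Exactly stationary states are known to form a direct sum of matrix blocks, each tensored with a fixed state (Blume-Kohout et al., 2010). Macieszczak et al. (2016) conjectured that metastable states have the same form, so that they consist of disjoint phases, noiseless subsystems and decoherence-free subspaces. They treated two slow modes and small perturbations of a fixed generator. Macieszczak et al. (2021) developed the case in which the metastable states are classical. Since the systems of interest are large, one wants errors that do not grow with their size.

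In this paper, we prove the conjecture for generators in detailed balance, with universal constants. Our use of an eigenvalue ratio echoes the eigen selection principle of Han, Tong and Fan (2020) for spectral clustering. They use a ratio of consecutive eigenvalues to decide which eigenvectors to keep, they treat nearly degenerate eigenvectors only through their span, and they regard a direction as informative when it is not constant. Similarly, in our setting the ratio selects the slow space, and a piece of that space is split whenever some observable is not constant on it. A Hermitian linearization, which also appears in their analysis, lets us handle modes that connect two pieces. Their random matrix estimates are not needed.

The closest earlier result is due to Kitaev (2024). He proved that a channel which is almost idempotent in diamond norm factors approximately through a $C^*$-algebra, with universal constants. We borrow his scheme of enlarging an approximate algebra by splitting and merging, with an error reduction after each move. His hypothesis does not follow from an eigenvalue ratio; see Section 3.2. In our setting there is no almost idempotent channel to start from. The main new steps are a smoothing map built from the ratio alone, an extremal argument that produces projections, and a bimodule count that accounts for exactly $k$ modes.

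Several other tools come from the literature. The modular average in Proposition 1 is the transform of Vernooij and Wirth (2023). Averaging an almost invariant projection is standard in the perturbation theory of operator algebras (Christensen, 1977). Lemma 2 is a basic property of noncommutative Dirichlet forms (Cipriani, 1997). Inequalities like Lemma 3 appear in Kastoryano and Temme (2013), and Bergamaschi et al. (2025) use entropy dissipation to study individual metastable states.

Section 2 gives the model, Section 3 the selection procedure, and Section 4 the main results. Section 5 presents an exactly solvable example, followed by a short discussion. All proofs are in the Supplementary Material.

## 2 Model setting and notations

Let $M$ be the algebra of complex $n\times n$ matrices. Let $\mathcal L$ generate a semigroup $e^{t\mathcal L}$ of unital completely positive (UCP) maps on $M$. States evolve under the trace duals $e^{t\mathcal L_*}$, which are channels, that is, completely positive and trace preserving.

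Let $\mathsf H$ be $M$ with the inner product $\langle\xi,\zeta\rangle=\operatorname{tr}\xi^*\zeta$. Given an invertible density matrix $\sigma$, define $A$ on $\mathsf H$ by
$$A(\sigma^{1/4}x\sigma^{1/4})=-\sigma^{1/4}\mathcal L(x)\sigma^{1/4}.$$
The generator is in *KMS detailed balance* if $A$ is self-adjoint. It is in *GNS detailed balance* if it also commutes with the maps $\alpha_s(x)=\sigma^{is}x\sigma^{-is}$, $s\in\mathbb R$. The dissipative part of a thermal weak-coupling generator is of the second kind, and the Gibbs samplers of Chen et al. (2023) are of the first.

Under KMS detailed balance, $\sigma$ is stationary, $A\ge0$, and $e^{-tA}$ is completely positive. The eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$ of $A$ are those of $-\mathcal L$. Let $U$ be the span of the first $k$ eigenvectors and $\Pi$ the projection onto it. If $\lambda_k<\lambda_{k+1}$, then $U$ is closed under $\xi\mapsto\xi^*$.

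We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms, and $|\xi|=(\xi^*\xi)^{1/2}$. For a Hermiticity-preserving map $\Lambda$, the diamond norm $\|\Lambda\|_\diamond$ is the supremum of $\|(\mathrm{id}_r\otimes\Lambda)(x)\|_1$ over all $r$ and all states $x$. For subspaces, $\operatorname{gap}(Z,Z')$ is the norm of the difference of their orthogonal projections.

Elements of $M$ act on $\mathsf H$ by left multiplication, and rectangular matrices over $M$ act on columns of elements of $\mathsf H$. Maps such as $\Pi$ act entrywise. Operators on $U$ are extended by zero on $U^\perp$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

**Definition 1.** Let $K=\bigoplus_{j=1}^m(\mathbb C^{d_j}\otimes K_j)\oplus K_0$ be a finite-dimensional Hilbert space. Let $\omega_j\ge0$ act on $K_j$, with $\|\omega_j\|_2=1$. The space of operators
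$$\mathcal W=\Big\{\textstyle\bigoplus_j(x_j\otimes\omega_j)\oplus0:\ x_j\in M_{d_j}\Big\}$$
is a *memory space* of type $(d_1,\dots,d_m)$. Its algebra is $B=\bigoplus_jM_{d_j}$.

A block with $d_j=1$ is a classical phase. A block with $d_j\ge2$ is a noiseless subsystem, and it is a decoherence-free subspace if $\omega_j$ has rank one.

## 3 Algorithm

### 3.1 Motivation if the gap were infinite

If $\lambda_k=0<\lambda_{k+1}$, the classification of stationary states shows that $U$ is a memory space on $\mathbb C^n$. Individual eigenvectors do not reveal its blocks, since any basis of $U$ is an eigenbasis. The blocks are visible in the matrix units $E^{(j)}_{a1}\otimes1$, which preserve $U$ and act on it as partial isometries with orthogonal ranges. This suggests the following definition.

**Definition 2.** A *frame* of type $(d_1,\dots,d_m)$ is a row $S=(s_{ja})_{j\le m,\,a\le d_j}$ of operators on $U$ such that
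$$SS^*=\Pi,\qquad S^*S=\textstyle\bigoplus_j1_{d_j}\otimes e_j,$$
where the $e_j$ are nonzero projections. A *realization* of $S$ is a row $R=(r_{ja})$ over $M$ with $\|R\|\le1$. Its *error* is $\|\Pi R\Pi-S\|$.

There are two ways to improve a frame. If an observable is not constant on $e_jU$, that piece can be split. If a slow mode connects two blocks, they can be merged.

### 3.2 Comparison with a diamond-norm condition

One might try to apply Kitaev's theorem to $e^{t\mathcal L_*}$ for $\lambda_{k+1}^{-1}\le t\le\lambda_k^{-1}$. To see why this fails, take one qubit depolarizing at rate $\delta<1$ and $q$ qubits depolarizing independently at rate $1$. Then $\lambda_4=\delta$ and $\lambda_5=1$.

Start in $|0\cdots0\rangle$ and measure the fast qubits at time $t$. Each gives $1$ with probability $(1-e^{-t})/2$. By the law of large numbers, $\|e^{2t\mathcal L_*}-e^{t\mathcal L_*}\|_\diamond\to2$ as $q\to\infty$, uniformly for $1\le t\le1/\delta$. Thus no fixed ratio makes the evolution almost idempotent in this window.

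### 3.3 Eigen selection algorithm

Let $C_0$ be the absolute constant supplied by Proposition 2 below. Call a realization *accurate* if
$$\max\big\{\|R\Pi-S\|,\ \|\Pi R-S\|,\ \|(1-RR^*)^{1/2}\Pi\|\big\}\le C_0\sqrt\delta. \tag{1}$$

**Algorithm 1** [Eigen selection for slow modes]

1. Select $k$ with $\lambda_k\le\delta\lambda_{k+1}$. Start with $S=(\Pi)$ and $R=(1)$.
2. *Split.* Consider the types obtained by repeating one entry $d_j$. If one has a frame with a realization of error at most $1/100$, go to Step 4.
3. *Merge.* Do the same for the types obtained by replacing two entries by their sum. If none qualifies, go to Step 5.
4. Take a frame of the new type with an accurate realization, and return to Step 2.
5. Return the type and the isometry $V=\binom{R^*}{(1-RR^*)^{1/2}}$.

Every round increases $\sum_jd_j^2$, while $\sum_jd_j\le k$. Hence the procedure stops. We make no claim about its running time.

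## 4 Theory

**Assumption 1.** The generator is in KMS detailed balance, $1\le k<n^2$, $\lambda_{k+1}>0$, and $\lambda_k\le\delta\lambda_{k+1}$. Here $0<\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant.

We first show that every observable can be smoothed so that it almost preserves $U$, with little change in its compression to $U$.

**Proposition 1.** Under Assumption 1, there is a UCP map $\Phi$ on $M$ such that every rectangular matrix $a$ over $M$ with $\|a\|\le1$ satisfies
$$\|\Phi(a)\Pi-\Pi\Phi(a)\|\le13\sqrt\delta,\qquad\|\Pi(\Phi(a)-a)\Pi\|\le C\sqrt\delta\log(1/\delta).$$

The next result justifies Step 4. It prevents errors from accumulating over the rounds.

**Proposition 2.** There is an absolute constant $C_0$ such that the following holds under Assumption 1. If a frame has a realization of error at most $1/100$, then some frame of the same type has a realization satisfying (1).

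Our main result describes the output.

**Theorem 1.** Under Assumption 1, there are an isometry $V:\mathbb C^n\to K$ and a memory space $\mathcal W$ on $K$, of type $(d_1,\dots,d_m)$, such that
$$\sum_jd_j^2=k,\qquad\operatorname{gap}(VUV^*,\mathcal W)\le C\sqrt\delta.$$

**Remark 1.** The bound is in operator norm. It therefore covers every slow mode, including those supported where $\sigma$ is very small. For $k\le3$ all $d_j$ equal $1$, so the metastability is classical.

We next translate Theorem 1 into statements about states. Let $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$.

**Theorem 2.** Under Assumption 1, let $B$ be the $k$-dimensional algebra of Theorem 1. There are channels $\mathrm{Enc}:B\to M$ and $\mathrm{Dec}:M\to B$ with the following properties.

(a) $\|\mathrm{Dec}\circ\mathrm{Enc}-\mathrm{id}\|_\diamond\le C\sqrt\delta$.

(b) For every initial state $\rho_0$ and every $t>0$, the states $\rho_s=e^{s\mathcal L_*}\rho_0$ satisfy
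$$\frac1t\int_0^t\|\rho_s-\mathrm{Enc}(\mathrm{Dec}\,\rho_s)\|_1\,ds\le C\sqrt\delta+4\sqrt{\frac{D(\rho_0\|\sigma)}{t\lambda_{k+1}}}.$$

(c) Under GNS detailed balance, for every $t\ge0$,
$$\|e^{t\mathcal L_*}\circ\mathrm{Enc}-\mathrm{Enc}\|_\diamond\le C\sqrt\delta+3\sqrt{t\lambda_k}.$$

Part (b) says that every trajectory eventually spends most of its time near the encoded states. Parts (a) and (c) say that any state of $B$, even one entangled with a reference system, can be stored for times $t\ll1/\lambda_k$.

Detailed balance can be dropped from Theorem 1 if singular values replace eigenvalues.

**Corollary 1.** Let $T$ be any UCP map with $T_*\sigma=\sigma$, and let $\tilde T(\xi)=\sigma^{1/4}T(\sigma^{-1/4}\xi\sigma^{-1/4})\sigma^{1/4}$. Suppose the singular values of $\tilde T$ satisfy $s_k\ge1-\delta$ and $s_{k+1}\le1/2$, where $0<\delta\le\delta_0/3$. Then the conclusion of Theorem 1 holds for the span of the top $k$ right singular vectors, and also for the left ones.

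## 5 An exactly solvable example

Let $p_1,\dots,p_{n+1}$ be the projections onto the vertices of a regular simplex in $\mathbb C^n$. Define
$$T(x)=\frac n{n+1}\sum_{i=1}^{n+1}\operatorname{tr}(p_ix)\,p_i,\qquad\mathcal L=T-\mathrm{id},\qquad\sigma=\frac1n\cdot 1.$$
The map $T$ is a self-dual unital channel. Since $\operatorname{tr}p_ip_j=n^{-2}$ for $i\ne j$, the eigenvalues of $A$ are $0$ once, $1/n$ with multiplicity $n$, and $1$ otherwise. Thus $k=n+1$, $\delta=1/n$, and $U=\operatorname{span}\{p_i\}$.

**Theorem 3.** Let $n\ge7$.

(a) Every isometry $V$ and memory space $\mathcal W$ satisfy $\operatorname{gap}(VUV^*,\mathcal W)\ge(n+1)^{-1/2}$.

(b) Every memory space $\mathcal W$ on $\mathbb C^n$ itself satisfies $\operatorname{gap}(U,\mathcal W)\ge5/12$.

(c) We have $\|T^2-T\|_\diamond\le2/(n+1)$, but $\|T-E\|_\diamond\ge2/3$ for every idempotent channel $E$ on $M$.

By (a), the rate in Theorem 1 is optimal. By (b), the enlargement cannot be avoided. Kitaev (2024) asked whether every almost idempotent channel is close to an idempotent one, uniformly in the dimension. Part (c) shows that it need not be, and we know of no earlier answer. The example is one dimension short of an exact structure, a device also used by Becker and Lubotzky (2020) in group stability.

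## 6 Discussion

Under detailed balance, one eigenvalue ratio forces the slow modes to form an approximate $C^*$-algebra of the correct dimension. Two cases are not settled here. For general non-reversible generators, we need a separation of singular values, whereas the original conjecture is phrased through eigenvalues. Also, the lifetime bound in Theorem 2(c) is proved only under GNS detailed balance.

# Supplementary Material

In Sections S.1–S.3 we rescale $\mathcal L$ so that $\lambda_{k+1}=1$. Lemmas 1–4 are in Section S.6. For a UCP map $T$ with $T_*\sigma=\sigma$, define $G_T$ on $\mathsf H$ by $G_T(x\sigma^{1/2})=T(x)\sigma^{1/2}$. It is a contraction by the Kadison–Schwarz inequality.

Fix a smooth $\vartheta:[0,1]\to[0,\pi/2]$ that equals $0$ on $[0,1/3]$ and $\pi/2$ on $[2/3,1]$. Put
$$f=\sin\vartheta,\qquad\psi=\cos\vartheta,\qquad g(t)=f(t)/\sqrt t.$$
All three functions are smooth.

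## S.1 Proof of Proposition 1

Let $\Delta\xi=\sigma\xi\sigma^{-1}$, and define
$$\Phi_0=\int_{\mathbb R}\alpha_s\circ e^{\mathcal L}\circ\alpha_{-s}\ \frac{2\,ds}{\cosh2\pi s}.$$
The weight is a probability density whose Fourier transform is $1/\cosh(w/4)$. Hence $\Phi_0$ is UCP and preserves $\sigma$.

The operator associated with $\alpha_se^{\mathcal L}\alpha_{-s}$ is $\Delta^{is-1/4}e^{-A}\Delta^{-is+1/4}$. If $E_u$ are the spectral projections of $\log\Delta$, it follows that
$$E_uG_{\Phi_0}E_v=\frac{e^{-(u-v)/4}}{\cosh((u-v)/4)}\,E_ue^{-A}E_v.$$
Therefore $(G_{\Phi_0}+G_{\Phi_0}^*)/2=e^{-A}$.

Set $\Phi_1=(\mathrm{id}+\Phi_0)/2$, $G=G_{\Phi_1}$ and $\epsilon=\sqrt\delta$. For $\xi\in U$,
$$\|(1-G)\xi\|_2^2\le2\operatorname{Re}\langle\xi,(1-G)\xi\rangle=\langle\xi,(1-e^{-A})\xi\rangle\le\epsilon^2\|\xi\|_2^2, \tag{S.1}$$
and the same holds for $G^*$. For $\zeta\perp U$, expanding the square gives $\|G\zeta\|_2^2\le\frac14(2+2/e)\|\zeta\|_2^2$. Thus $\|G\Pi^\perp\|\le5/6$.

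Let $\|a\|\le1$. Lemma 1 and (S.1) give $\|\Phi_1(a)\Pi-Ga\Pi\|\le\epsilon$, and hence
$$\|\Phi_1(a)\Pi-\Pi a\Pi-G\Pi^\perp a\Pi\|\le2\epsilon.$$
Multiply on the left by $\Pi^\perp$, and then by $\Pi$. Since $\|\Pi G\Pi^\perp\|\le\epsilon$, we obtain
$$\|\Pi^\perp\Phi_1(a)\Pi\|\le\tfrac56\|\Pi^\perp a\Pi\|+2\epsilon,\qquad\|\Pi(\Phi_1(a)-a)\Pi\|\le3\epsilon.$$

Take $\Phi=\Phi_1^\ell$ with $\ell=\lceil\log(1/\epsilon)/\log(6/5)\rceil$. UCP maps are completely contractive, so we may iterate. This gives $\|\Pi^\perp\Phi(a)\Pi\|\le13\epsilon$ and $\|\Pi(\Phi(a)-a)\Pi\|\le3\ell\epsilon$. Applying the first bound to $a^*$ controls the other off-diagonal block of $\Phi(a)$. ∎

## S.2 Proof of Proposition 2

Replace $R$ by $\Phi(R)$. Then $X=\Pi R\Pi$ satisfies $\|X-S\|\le1/50$. The row $R^\flat=\Pi R\Pi+\Pi^\perp R\Pi^\perp$ is a contraction with $\|R-R^\flat\|\le13\sqrt\delta$.

Let $N=\sum_jd_j$ and regard $B$ as a subalgebra of $M_N$. On $N\times N$ operator matrices, let $\mathbb E$ be the average of conjugation by the unitaries of $B$. Its range consists of the matrices $\bigoplus_j1_{d_j}\otimes y_j$. For any contractive row $Y$, define
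$$q=f(\mathbb E(Y^*Y)),\qquad Y'=Yq\,g(qY^*Yq).$$
Then $Y'Y'^*=f(Yq^2Y^*)^2$. Hence $Y'$ is a contraction and
$$(1-Y'Y'^*)^{1/2}=\psi(Yq^2Y^*).$$
By Lemma 4(i), both $Y'$ and this square root are Lipschitz functions of $Y$, with an absolute constant.

First take $Y=X$, working on $U$. Both $X^*X$ and $\mathbb E(X^*X)$ are within $1/25$ of the projection $S^*S$. Thus $q$ is a projection $Q=\bigoplus_j1_{d_j}\otimes e_j'$ with $\|Q-S^*S\|\le2/25$. In particular, every $e_j'$ is nonzero. Also $\|XQ-S\|\le1/10$, so
$$XQX^*\ge0.81\,\Pi,\qquad QX^*XQ\ge0.88\,Q.$$
Consequently $X'$ is the polar part of $XQ$, with $X'X'^*=\Pi$ and $X'^*X'=Q$. It is a frame of the original type. Moreover, $\psi(XQX^*)$ vanishes on $U$.

For $Y=R^\flat$, all the operators above commute with $\Pi$, and their blocks on $U$ are those just computed. For $Y=R$, they are matrices over $M$. The Lipschitz bound now shows that $R'$ and $X'$ satisfy (1). ∎

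## S.3 Proof of Theorem 1

Let $S$ and $R$ be the final frame and realization. We write $x\approx y$ when the norm of $x-y$ is bounded by a function of $\delta$ alone that tends to zero with $\delta$. Proposition 1 gives $\Phi(a)\Pi\approx\Pi a\Pi\approx\Pi\Phi(a)$ for $\|a\|\le1$. Put $c_j=r_{j1}^*r_{j1}$. By (1),
$$0\le c_j\le1,\qquad c_j\Pi\approx e_j\approx\Pi c_j. \tag{S.2}$$

### Step 1: every observable is almost constant on $e_jU$

Fix $j$, and write $e=e_j$ and $c=c_j$. Let $a_e$ be the restriction of $eae$ to $eU$. We claim that
$$\operatorname{diam}\operatorname{spec}(b_e)\approx0\quad\text{for all }b\in M\text{ with }0\le b\le1. \tag{S.3}$$
Fix $\kappa>0$ and suppose this diameter exceeds $\kappa$ for some $b$. We show that a split is possible once $\delta$ is small in terms of $\kappa$ alone.

Let $\tau$ be the normalized trace, and consider the UCP map
$$\Psi(a)=(1-\delta)\big[c\,\Phi(a)\,c+\tau(a)(1-c^2)\big]+\delta\,\tau(a)1.$$
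It has an invariant state $w$. This state is faithful because $w=w\circ\Psi\ge\delta\tau$.

For $0\le a\le1$, (S.2) gives $\Psi(a)e\approx eae$. Thus $\Psi(a)$ is almost block diagonal with respect to $e$. By Lemma 4(i), for each fixed smooth function $\chi$,
$$\chi(\Psi(a))\,e\approx\chi(a_e)\,e. \tag{S.4}$$

Let $a$ minimize $w$ over the nonempty compact set
$$\mathcal T=\{x\in M:\ 0\le x\le1,\ \|x_e\|\ge0.95\}.$$
Put $\mu=w(a)>0$ and $h=\Psi(a)$, so that $w(h)=\mu$. All cutoff functions below are smooth and take values in $[0,1]$.

*The spectrum of $a_e$ avoids $[1/3,2/3]$.* Choose $\chi_1$ equal to $1$ on $[0.95,1]$ and supported in $[0.9,1]$. Choose $\chi_2$ equal to $1$ on $[1/3,2/3]$ and supported in $[1/4,3/4]$. If the spectrum met $[1/3,2/3]$, then (S.4) would place both $\chi_1(h)$ and $\chi_2(h)$ in $\mathcal T$. But
$$h\ge0.9\,\chi_1(h)+0.25\,\chi_2(h),$$
and applying $w$ would give $\mu\ge1.15\mu$.

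*The spectrum of $a_e$ meets $[0,1/3)$.* Otherwise $a_e\ge2/3$. Choose $\chi_3$ equal to $1$ on $[2/3,1]$ and supported in $[0.6,1]$. Then $u=\chi_3(h)$ satisfies $ue\approx e$ and $u^2\le\frac53h$.

Let $\chi_4$ be a translate of a fixed smooth step of width $\kappa$, equal to $0$ at the bottom of $\operatorname{spec}(b_e)$ and to $1$ at the top. Put $b_1=\chi_4(\Psi(b))$. By (S.4), both $ub_1u$ and $u(1-b_1)u$ lie in $\mathcal T$. Their sum is $u^2$, which gives the contradiction $2\mu\le\frac53\mu$.

Hence the spectral projections $e'$ and $e''$ of $a_e$, for $(2/3,1]$ and $[0,1/3)$, are both nonzero and sum to $e$. By (S.4), $ef(h)\approx e'$ and $e\psi(h)\approx e''$. Replace the $j$th blocks of $S$ and $R$ by
$$(s_{j\cdot}\,e',\ s_{j\cdot}\,e'')\qquad\text{and}\qquad(r_{j\cdot}\,f(h),\ r_{j\cdot}\,\psi(h)),$$
respectively. The first row is a frame of a split type. The second is contractive, since $f^2+\psi^2=1$.

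Each new block is an old block multiplied by a single operator $1_{d_j}\otimes x$. The new error is therefore $\approx0$, whatever the length of the row. This contradicts the stopping rule and proves (S.3).

By (S.3), unit vectors $\xi,\zeta\in e_jU$ satisfy $\|\xi\xi^*-\zeta\zeta^*\|_1\approx0$. Lemma 4(ii) and (iii) now give
$$\xi\approx e_j\xi,\quad\zeta\approx e_j\zeta,\quad\|\xi\|_2\approx\|\zeta\|_2\approx1\quad\Longrightarrow\quad|\xi^*|\approx|\zeta^*|. \tag{S.5}$$

### Step 2: an exact bimodule near the slow space

The isometry $V$ maps into $K=\bigoplus_j(\mathbb C^{d_j}\otimes\mathbb C^n)\oplus\mathbb C^n$. Let $Z=VUV^*$, with Hilbert–Schmidt projection $P$.

For a unitary $u\in B$, put $\tilde u=(u\otimes1)\oplus1$ and $\pi(u)=S(u\otimes1)S^*$. Since $u\otimes1$ commutes with $S^*S$, we have $(u\otimes1)S^*=S^*\pi(u)$. By (1), for $\xi\in U$,
$$\|\tilde uV\xi V^*-V(\pi(u)\xi)V^*\|_2=O(\sqrt\delta)\|\xi\|_2.$$
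As $Z$ is closed under adjoints, right multiplication by $\tilde u$ also preserves $Z$ up to $O(\sqrt\delta)$. Thus $P$ commutes up to $O(\sqrt\delta)$ with the compact group of maps $X\mapsto\tilde uX\tilde v$.

Average the conjugates of $P$ over this group, and take the spectral projection for $(1/2,1]$. Its range $Z'$ is exactly invariant, is closed under adjoints, and satisfies
$$\operatorname{gap}(Z,Z')=O(\sqrt\delta),\qquad\dim Z'=k. \tag{S.6}$$

Invariance makes $Z'$ a bimodule over $B\oplus\mathbb C$, so it is the direct sum of its blocks. By (1) and (S.6), a unit vector of $Z'$ has norm $O(\sqrt\delta)$ in the blocks involving the last summand of $K$. Those blocks of $Z'$ must therefore vanish. Hence
$$Z'=\bigoplus_{j,l}M_{d_j\times d_l}\otimes F_{jl},\qquad F_{jl}\subset\mathsf H,\qquad F_{jl}^*=F_{lj}.$$
We record three facts.

**(F1)** *Every unit $\zeta\in F_{jl}$ is within $O(\sqrt\delta)$ of $e_jU$.* By (S.6), $\zeta=r_{j1}^*\xi r_{l1}+O(\sqrt\delta)$ for some $\xi\in U$ with $\|\xi\|_2\le1$. By (1), $\xi r_{l1}=(r_{l1}^*\xi^*)^*$ is within $O(\sqrt\delta)$ of $U$. Finally, $r_{j1}^*\Pi=s_{j1}^*+O(\sqrt\delta)$, and $s_{j1}^*$ has range $e_jU$.

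**(F2)** *For a Hermitian unit $\zeta\in F_{jj}$, the modulus $|\zeta|$ is within $O(\sqrt\delta)$ of $F_{jj}$.* We have $E_{11}\otimes\zeta=V\xi V^*+O(\sqrt\delta)$ for a Hermitian $\xi\in U$. Take moduli and use $|V\xi V^*|=V|\xi|V^*$. Lemma 4(ii), Lemma 2 and (S.6) give the claim.

**(F3)** *For each $j$, some $F_{jl}$ is nonzero.* For a unit vector $\xi$ in the range of $s_{j1}$, row $(j,1)$ of $V\xi V^*$ has norm $\|r_{j1}^*\xi\|_2\approx1$. Now apply (S.6).

### Step 3: $F_{jl}=0$ for $j\ne l$

Suppose $\zeta\in F_{jl}$ is a unit vector. Write $\zeta=v|\zeta|$ with $v\in M$ unitary. By (F1), $\zeta\approx e_j\zeta$ and $\zeta^*\approx e_l\zeta^*$.

Lemmas 2 and 4(ii) give $|\zeta|\approx\Pi|\zeta|$. Since $|\zeta|=\zeta^*v$, we also have $c_l|\zeta|\approx|\zeta|$. By (S.2), $e_l|\zeta|\approx|\zeta|$. The operator $x=e_jve_l$ therefore satisfies
$$x|\zeta|\approx\zeta,\qquad x^*\zeta\approx|\zeta|. \tag{S.7}$$

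The contraction $v'=c_j\Phi(v)c_l\in M$ satisfies $v'\Pi\approx x\approx\Pi v'$. Apply (S.3) to $v'^*v'$ on $e_lU$ and to $v'v'^*$ on $e_jU$. It follows that $x^*x$ and $xx^*$ are almost scalar on these spaces. By (S.7), both scalars are $\approx1$. Thus the polar part $y$ of $x$ satisfies
$$y^*y=e_l,\qquad yy^*=e_j,\qquad y\approx x.$$

Replace $s_{ja}$ by $s_{ja}y$ and $r_{ja}$ by $r_{ja}v'$, and join this block to block $l$. This gives a frame of a merged type with a realization of error $\approx0$, contradicting the stopping rule.

### Step 4: the diagonal blocks

By (F3) and Step 3, $F_{jj}\ne0$. Choose a Hermitian unit vector $\zeta_j\in F_{jj}$ and set $\omega_j=|\zeta_j|$.

Suppose $\dim F_{jj}\ge2$. Then it contains a Hermitian unit vector $\zeta\perp\omega_j$. By (F1) and (S.5), $|\zeta|\approx\omega_j$. The positive and negative parts of $\zeta$ therefore satisfy
$$\|\zeta_+\|_2^2-\|\zeta_-\|_2^2=\langle\zeta,|\zeta|\rangle\approx0.$$
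So the positive matrices $\sqrt2\,\zeta_\pm$ have norm $\approx1$. By (F1) and (F2), they lie close to $e_jU$. Then (S.5) makes both close to $\omega_j$, which is impossible because they are orthogonal.

Hence $F_{jj}=\mathbb C\zeta_j$, and (S.6) gives $k=\sum_jd_j^2$. By (F2), after changing the sign of $\zeta_j$ if needed, $\|\omega_j-\zeta_j\|_2=O(\sqrt\delta)$.

Let $\mathcal W$ be the memory space defined by these $\omega_j$. Different blocks are orthogonal, so the isometry $\bigoplus_jx_j\otimes\zeta_j\mapsto\bigoplus_jx_j\otimes\omega_j$ from $Z'$ onto $\mathcal W$ moves every unit vector by $O(\sqrt\delta)$. Together with (S.6), this proves the theorem. ∎

## S.4 Proofs of Theorem 2 and Corollary 1

For $x\in B$, write $x\otimes\omega=\bigoplus_j(x_j\otimes\omega_j)\oplus0$, and define $x\otimes\omega^2$ in the same way. Let $P_0,\dots,P_m$ project onto the summands of $K$, and fix a state $x_0\in B$. Define channels
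$$\mathcal C(X)=V^*XV+\operatorname{tr}[(1-VV^*)X]\,\sigma,\qquad\mathcal D(X)=\bigoplus_j\operatorname{tr}_{K_j}(P_jXP_j)+\operatorname{tr}(P_0X)\,x_0.$$
Set $\mathrm{Enc}(x)=\mathcal C(x\otimes\omega^2)$ and $\mathrm{Dec}(\rho)=\mathcal D(V\rho V^*)$. Note that $\mathcal C(V\rho V^*)=\rho$ and $\mathcal D(x\otimes\omega^2)=x$.

Let $y\in B^r$ and $\xi\in\mathsf H^r$ be columns of Hilbert–Schmidt norm at most $1$, with $\|V\xi V^*-y\otimes\omega\|_2\le\varepsilon$. Lemma 4(iii) gives $\|V\xi\xi^*V^*-yy^*\otimes\omega^2\|_1\le2\varepsilon$. Applying $\mathcal C$ and $\mathcal D$ entrywise yields
$$\|\mathrm{Enc}(yy^*)-\xi\xi^*\|_1\le2\varepsilon,\qquad\|\mathrm{Dec}(\xi\xi^*)-yy^*\|_1\le2\varepsilon. \tag{S.8}$$

**(a)** Every state in $M_r\otimes B$ is a convex combination of states $yy^*$. For each such $y$, Theorem 1 supplies $\xi\in U^r$ with $\varepsilon=C\sqrt\delta$. Now use (S.8).

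**(b)** Take $\xi=\sqrt\rho$, and let $y\otimes\omega$ be the projection of $V\xi V^*$ onto $\mathcal W$. Then (S.8) gives
$$\|\rho-\mathrm{Enc}(\mathrm{Dec}\,\rho)\|_1\le C\sqrt\delta+4\|\Pi^\perp\sqrt\rho\|_2\le C\sqrt\delta+4\sqrt{\frac{\langle\sqrt\rho,A\sqrt\rho\rangle}{\lambda_{k+1}}}.$$
Integrate along the trajectory, and apply Cauchy–Schwarz and Lemma 3.

**(c)** Under GNS detailed balance, $A$ commutes with $\Delta$, so $G_{e^{t\mathcal L}}=e^{-tA}$. Take $\xi$ as in (a), and let $a\in M_r\otimes M$ have $\|a\|\le1$. By Lemma 1,
$$|\langle\xi,(e^{t\mathcal L}(a)-a)\xi\rangle|\le\sqrt{2t\lambda_k}+\|(1-e^{-tA})\xi\|_2\le3\sqrt{t\lambda_k}.$$
By duality, $\|e^{t\mathcal L_*}(\xi\xi^*)-\xi\xi^*\|_1\le3\sqrt{t\lambda_k}$. Combine this with (S.8). ∎

For Corollary 1, let $T^\dagger(x)=\sigma^{-1/2}T_*(\sigma^{1/2}x\sigma^{1/2})\sigma^{-1/2}$, which is UCP. The generator $T^\dagger T-\mathrm{id}$ has $A=1-\tilde T^*\tilde T$. Hence $\lambda_k\le2\delta$ and $\lambda_{k+1}\ge3/4$, and Theorem 1 applies. For the left singular vectors, use $TT^\dagger-\mathrm{id}$. ∎

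## S.5 Proof of Theorem 3

Let $Y$ be an isometry from $\mathbb C^n$ onto $\mathbf 1^\perp\subset\mathbb C^{n+1}$, chosen so that $p_i=\frac{n+1}nY^*E_{ii}Y$. Then $YY^*=1-\mathbf 1\mathbf 1^*/(n+1)$.

Every $x\in U$ equals $Y^*D_xY$ for a diagonal matrix $D_x$, and
$$\|x\|_2^2=\frac{n-1}{n+1}\|D_x\|_2^2+\frac{|\operatorname{tr}D_x|^2}{(n+1)^2}.$$
Diagonal matrices commute, so only the rank-one part of $YY^*$ contributes to a commutator. Thus, for $x,y\in U$,
$$\|xy-yx\|_1\le\frac{2\|D_x\|_2\|D_y\|_2}{n+1}\le\frac{2\|x\|_2\|y\|_2}{n-1}. \tag{S.9}$$

**(a) and (b).** Let $\varepsilon=\operatorname{gap}(VUV^*,\mathcal W)$. We may assume $\varepsilon<1$, so that $\sum_jd_j^2=n+1$.

Suppose some $d_j\ge2$, and let $X_1,X_2,X_3$ be the Pauli matrices. The unit vectors $X_1\otimes\omega_j/\sqrt2$ and $X_2\otimes\omega_j/\sqrt2$ lie in $\mathcal W$, and their commutator has trace norm $2$. Projecting them onto $VUV^*$ changes the commutator by at most $4\varepsilon$. By (S.9), $2\le4\varepsilon+2/(n-1)$, so $\varepsilon\ge5/12\ge(n+1)^{-1/2}$. If $K=\mathbb C^n$, this case must occur because $\sum_jd_j\le n$. This proves (b).

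Otherwise all $d_j$ equal $1$. Then $\sum_j\omega_j^2$ has norm at most $1$ and trace $n+1$, while $VV^*$ has rank $n$. Hence
$$(n+1)\varepsilon^2\ge\sum_j\|(1-VV^*)\omega_j\|_2^2\ge1,$$
which proves (a).

**(c)** Write $T=\mathcal P\mathcal M$, with channels $\mathcal M(x)=\big(\frac n{n+1}\operatorname{tr}p_ix\big)_i$ and $\mathcal P(c)=\sum_ic_ip_i$. Then $\mathcal M\mathcal P=\frac n{n+1}I+\frac1{n+1}\Gamma$ for a stochastic matrix $\Gamma$. This gives $\|T^2-T\|_\diamond\le2/(n+1)$.

For Hermitian $x=\mathcal P(c)\in U$, we have $\|x\|_1\ge\|\mathcal M\mathcal Pc\|_1\ge\frac{n-1}{n+1}\|c\|_1$. Therefore
$$\|Tx-x\|_1\le\frac2{n-1}\|x\|_1\le\frac13\|x\|_1.$$
Suppose an idempotent channel $E$ satisfies $\|T-E\|_\diamond<2/3$. Then $E$ is injective on $U$, so its range has dimension at least $n+1$.

We use the classification of fixed points (Blume-Kohout et al., 2010): the fixed-point space of a channel on $M$ is $\bigoplus_j(M_{d_j}\otimes\tau_j)\oplus0$, for an orthogonal decomposition of $\mathbb C^n$ and density matrices $\tau_j$. Here $\sum_jd_j\le n<\sum_jd_j^2$, so some $d_j\ge2$.

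There are thus channels $\iota:M_2\to M$ and $\iota':M\to M_2$ with $E\iota=\iota$ and $\iota'\iota=\mathrm{id}$. The qubit channel $\Lambda=\iota'T\iota$ satisfies $\|\Lambda-\mathrm{id}\|_\diamond<2/3$. It has the form $\Lambda(x)=\sum_i\operatorname{tr}(N_ix)\beta_i$, where $N_i\ge0$, $\sum_iN_i=1$, and the $\beta_i$ are states. Cauchy–Schwarz for Bloch vectors gives
$$\sum_{\nu=1}^3\operatorname{tr}X_\nu\Lambda(X_\nu)\le\sum_i\operatorname{tr}N_i=2.$$
Hence some $\nu$ has $\|X_\nu-\Lambda(X_\nu)\|_1\ge2-\frac23=\frac23\|X_\nu\|_1$, a contradiction. ∎

## S.6 Technical lemmas and their proofs

**Lemma 1.** Let $T$ be UCP with $T_*\sigma=\sigma$. For every rectangular matrix $a$ over $M$ and every column $\xi$ of matching length,
$$\|G_T(a\xi)-T(a)\xi\|_2^2\le2\|a\|^2\operatorname{Re}\langle\xi,(1-G_T)\xi\rangle.$$

*Proof.* Write $T(x)=W^*(x\otimes1)W$ with $W$ an isometry, and write $\xi_i=v_i\sigma^{1/2}$. The difference on the left is $W^*(a\otimes1)$ applied to the column with entries $((v_i\otimes1)W-Wv_i)\sigma^{1/2}$. By stationarity of $\sigma$, the squared norm of the $i$th entry is $2\|\xi_i\|_2^2-2\operatorname{Re}\langle\xi_i,G_T\xi_i\rangle$. Sum over $i$. ∎

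**Lemma 2.** Under Assumption 1, every $\xi\in U$ satisfies $\|\Pi^\perp|\xi|\|_2\le2\sqrt\delta\,\|\xi\|_2$.

*Proof.* Rescale so that $\lambda_{k+1}=1$, and put $\mathcal E(\xi)=\langle\xi,(1-e^{-A})\xi\rangle$. Consider the linearization and its modulus,
$$\mathcal Z=\begin{pmatrix}0&\xi^*\\ \xi&0\end{pmatrix},\qquad|\mathcal Z|=\begin{pmatrix}|\xi|&0\\0&|\xi^*|\end{pmatrix}.$$
Complete positivity gives
$$\langle|\mathcal Z|,e^{-A}|\mathcal Z|\rangle-\langle\mathcal Z,e^{-A}\mathcal Z\rangle=4\langle\mathcal Z_+,e^{-A}\mathcal Z_-\rangle\ge0.$$
Hence $\mathcal E(|\xi|)+\mathcal E(|\xi^*|)\le2\mathcal E(\xi)\le2\delta\|\xi\|_2^2$. Since $\mathcal E(|\xi|)\ge(1-1/e)\|\Pi^\perp|\xi|\|_2^2$, the claim follows. ∎

**Lemma 3.** Under KMS detailed balance, $\int_0^t\langle\sqrt{\rho_s},A\sqrt{\rho_s}\rangle\,ds\le D(\rho_0\|\sigma)$.

*Proof.* By mixing $\rho_0$ with $\sigma$ and passing to the limit, we may assume every $\rho_s$ is invertible. For an invertible state $\rho$, put
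$$\xi(z)=\sigma^{1/4-z/2}\rho^z\sigma^{1/4-z/2},\qquad\varphi(z)=\operatorname{tr}[\xi(1-z)\,A\xi(z)].$$
The function $\varphi$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1$. Since $A$ is self-adjoint and commutes with adjoints, $\varphi(z)=\varphi(1-z)$.

For real $y$, let $u=\sigma^{-iy/2}\rho^{iy}\sigma^{-iy/2}$ and $\rho'=\sigma^{iy/2}\rho\,\sigma^{-iy/2}$. Then $u$ is unitary and $\varphi(iy)=-\operatorname{tr}\rho'u^*\mathcal L(u)$. We have $\operatorname{Re}\operatorname{tr}\rho'u^*e^{t\mathcal L}(u)\le1$, with equality at $t=0$. Thus $\operatorname{Re}\varphi(iy)\ge0$.

By Phragmén–Lindelöf, $\operatorname{Re}\varphi\ge0$ throughout the strip. Harnack's inequality in the disc $|z-1/2|<1/2$ gives $\varphi(x)\ge\frac x{1-x}\varphi(1/2)$ for $0<x<1/2$. Since $\varphi(0)=0$,
$$-\operatorname{tr}\rho\,\mathcal L(\log\rho-\log\sigma)=\varphi'(0)\ge\varphi(1/2)=\langle\sqrt\rho,A\sqrt\rho\rangle.$$
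At $\rho=\rho_s$, the left side is $-\frac d{ds}D(\rho_s\|\sigma)$. Integrate and use $D\ge0$. ∎

**Lemma 4** (standard inequalities).

(i) If $\chi$ is smooth on $[0,1]$, then $\|\chi(h)-\chi(h')\|\le C_\chi\|h-h'\|$ whenever $0\le h,h'\le1$, in every dimension.

(ii) We have $\||\xi|-|\zeta|\|_2\le\sqrt2\|\xi-\zeta\|_2$. For $\rho,\rho'\ge0$, we have $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$.

(iii) We have $\|\xi\xi^*-\zeta\zeta^*\|_1\le(\|\xi\|_2+\|\zeta\|_2)\|\xi-\zeta\|_2$.

*Proof.* For (i), extend $\chi$ to a smooth compactly supported function. Then use Fourier inversion and $\|e^{ith}-e^{ith'}\|\le|t|\|h-h'\|$. Part (ii) consists of the inequalities of Araki and Yamagami (1981) and of Powers and Størmer (1970). Part (iii) follows from Hölder's inequality. ∎
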